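\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,microtype,enumitem}
\usepackage{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}
\setcitestyle{round}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sL}{\mathsf{L}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sE}{\mathsf{E}}

\begin{document}
\title{Axiomatizations of Most Wins, Smallest Loss \\ for any number of candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Condorcet voting method Most Wins, Smallest Loss elects, among the candidates with the most head-to-head wins, the one with the smallest head-to-head loss. Holliday characterized this method by six axioms for elections with at most five candidates and distinct margins. He asked for a characterization with more candidates, and whether one of the axioms, Immunity to Spoilers, is independent of the rest. We prove that the other five axioms characterize the method for every number of candidates. With four or more candidates, these five axioms are independent if the number of candidates is even, while exactly one of them, Win Monotonicity, is redundant if it is odd. One of the five axioms presupposes that a candidate with strictly the most wins should be elected. We show that this too can be derived: when the number of candidates may vary, neutrality and Holliday's other five axioms force the election of a candidate with the most wins. This yields a characterization in which no axiom refers to counting wins.
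\end{abstract}

\section{Introduction}\label{Intro}

A Condorcet voting method elects a candidate who beats all others head-to-head whenever there is one. It must also say what happens when there is not, and for use in public elections its answer should be easy to explain. \citet{Holliday2025a,Holliday2025b} proposes the following answer:
\begin{itemize}
\item Most Wins, Smallest Loss (MWSL): find the candidates with the greatest number of head-to-head wins; if there are several, elect the one whose narrowest loss is narrowest.
\end{itemize}
Thus MWSL refines the method of \citet{Copeland1951}, which stops after the first step.

\citet[Theorem 5.3]{Holliday2025b} proves that for at most five candidates and distinct margins, MWSL is the only margin-based method satisfying Proximity to Copeland, Independence of Irrelevant Defeats, Win Monotonicity, Win Dominance, Rare Ties, and Immunity to Spoilers. The proof goes through the isomorphism types of tournaments on four and five vertices. Two problems are left open there: to characterize MWSL for six or more candidates, and to decide whether Immunity to Spoilers is independent of the other axioms. Holliday also points out a limitation of the result. Proximity to Copeland assumes that a unique Copeland winner is elected, so it cannot persuade anyone who doubts that wins should be counted.

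In this paper, we solve both problems and remove the limitation.
\begin{enumerate}
\item For every fixed number $k$ of candidates, the first five axioms characterize MWSL (Theorem~\ref{MainAll}). In particular, they imply Immunity to Spoilers.
\item For odd $k$, Win Monotonicity can be omitted too (Theorem~\ref{MainOdd}). No other omission is possible for any $k\geq 4$ (Proposition~\ref{IndProp}). So elections with exactly five candidates need just four of the original six axioms.
\item When all numbers of candidates are allowed, Neutrality and the five axioms other than Proximity to Copeland force the election of a Copeland winner (Theorem~\ref{MainCopeland}). Adding a proximity axiom that does not mention Copeland then singles out MWSL (Theorem~\ref{MainClear}).
\end{enumerate}

The closest earlier work, besides Holliday's, concerns Copeland's method itself. \citet{Rubinstein1980} characterizes the Copeland ranking of an unweighted tournament by symmetry, positive responsiveness, and an independence axiom from which Independence of Irrelevant Defeats descends. \citet{Henriet1985} characterizes the Copeland choice function by other axioms. Our third result is in the spirit of Rubinstein's. However, we assume no ranking of the unelected candidates, and our methods may use margins, which break the symmetry of a tournament.

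Sections~\ref{Prelim} and~\ref{Axioms} give the definitions and axioms. We prove the characterization in Section~\ref{Proof}, determine which axioms it needs in Section~\ref{Needed}, and derive the counting of wins in Section~\ref{Derive}. Section~\ref{Conclusion} concludes.

\section{Preliminaries}\label{Prelim}

A \textit{weighted tournament} is a pair $T=(\mathsf{C},m)$, where $\mathsf{C}$ is a nonempty finite set of candidates and $m$ is an integer-valued function with $m(A,B)=-m(B,A)$. If $m(A,B)>0$, we say that $A$ \textit{beats} $B$ and write $A\to B$. This \textit{edge} is a win of $A$ and a loss of $B$, with \textit{margin} $m(A,B)$. We call $T$ \textit{uniquely weighted} if any two candidates are joined by an edge and all edges have different margins. As in \citealt{Holliday2025b}, our results concern this case, and from now on `tournament' means a uniquely-weighted tournament. A \textit{solution} $F$ assigns a nonempty set $F(T)\subseteq\mathsf{C}$ to each tournament in its domain. If $F(T)=\{A\}$, we say that $A$ is \textit{elected}. We write $T-Y$ for the result of deleting $Y$.

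A candidate's \textit{score} is their number of wins. The Copeland winners, or \textit{leaders} for short, are the candidates of maximum score. A \textit{Condorcet winner} has no losses, and a \textit{Condorcet loser} has no wins. We write $\mu(T)$ for the candidate elected by MWSL. If there is no Condorcet winner, $a(T)$ is the margin of $\mu(T)$'s smallest loss, and an edge is \textit{small} if its margin is less than $a(T)$. Thus no leader has a small loss.

A candidate $A$ \textit{covers} $B$ if $A$ beats $B$ and everyone whom $B$ beats (\citealt{Fishburn1977}, \citealt{Miller1980}). If also $m(A,X)\geq m(B,X)$ whenever $B\to X$, then $A$ \textit{dominates $B$ in wins}.

An edge \textit{avoids} the candidates who are not its endpoints. To \textit{reset} an edge is to give it a direction, possibly its old one, and a margin larger than all present margins. To \textit{reverse} it is to reset it in the opposite direction, and to \textit{raise} it is to reset it in the same direction. Edges are always reset one at a time, so all margins stay distinct.

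\section{Axioms}\label{Axioms}

The following are the axioms of \citealt{Holliday2025b}; the last comes from \citealt{HP2023}. We impose them only where $F$ is evaluated on uniquely-weighted tournaments, so our uniqueness results also apply to solutions with larger domains.
\begin{itemize}
\item \textbf{Proximity to Copeland}: let $n\geq0$ be an integer. If adding $n$ to $m(A,X)$ for some one $X$ makes $A$ the unique Copeland winner, but adding $n$ to $m(B,X)$ for all $X\neq B$ does not make $B$ the unique Copeland winner, then $B$ is not elected in $T$.
\item \textbf{Independence of Irrelevant Defeats} (IID): if $A$ is elected in $T$, $B\neq A$, and $T'$ differs from $T$ only in the direction or margin of one edge avoiding $A$ and $B$, then $B$ is not elected in $T'$.
\item \textbf{Win Monotonicity}: an elected candidate $A$ remains elected if the same $n\geq 0$ is added to the margins of one win of $A$ and one edge avoiding $A$.
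\item \textbf{Win Dominance}: a candidate who is dominated in wins is not elected.
\item \textbf{Rare Ties}: $F(T)$ is a singleton for every tournament $T$.
\item \textbf{Immunity to Spoilers}: if $A$ is elected in $T-Y$ and $A\to Y$, then no one other than $A$ or $Y$ is elected in $T$.
\end{itemize}
The hypothetical changes in Proximity to Copeland can create a head-to-head tie. We count a tie as half a win, following the footnotes on ties in \citealt{Holliday2025b}; see Remark~\ref{WinsOnly} for the alternative. Given Rare Ties, IID says that after one changes an edge avoiding the elected candidate, either that candidate or an endpoint of the edge is elected.

\begin{lemma}\label{Sound} MWSL satisfies all six axioms.\end{lemma}
\begin{proof}
MWSL compares candidates by score and then by smallest loss, which gives Rare Ties. An edge avoiding $A$ and $B$ affects neither quantity for them, which gives IID. Increasing margins other than the losses of $\mu(T)$ improves no rival in either respect, which gives Win Monotonicity. A candidate who dominates another in wins has a higher score, which gives Win Dominance. If $\mu(T-Y)$ beats $Y$, then adding $Y$ gives $\mu(T-Y)$ a win and no loss. Each old rival either gets the same or falls behind in score, which gives Immunity to Spoilers.

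For Proximity to Copeland, note that a unique leader remains so when their margins improve. For the other case, we observe:
\begin{quote}
$(\ast)$ If $T$ has at least two leaders, and improving one margin of $X$ by $n$ makes $X$ the unique Copeland winner, then $X$ is a leader of $T$ and $n\geq a(T)$.
\end{quote}
Indeed, $X$ gains at most one win and only one rival is harmed, so $X$ must be a leader already, and $n$ must be at least one of $X$'s losses. Now improving all margins of $\mu(T)$ by $n\geq a(T)$ gains $\mu(T)$ at least half a win and helps no rival. So it makes $\mu(T)$ the unique Copeland winner.
\end{proof}

Given a solution satisfying Rare Ties, call $T$ \textit{deviant} if the elected candidate is not $\mu(T)$.

\begin{lemma}\label{Deviant} Assume Proximity to Copeland and Rare Ties. If $T$ is deviant and $Z$ is elected, then $T$ has at least two leaders, $Z$ is not a leader, and $Z$ has at least two small losses.\end{lemma}
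\begin{proof}
A unique leader is elected, by the case $n=0$ of the axiom. So $T$ has at least two leaders. Improving the smallest loss of $\mu(T)$ by $n=a(T)$ makes $\mu(T)$ the unique Copeland winner. Hence improving all margins of $Z$ by $n$ must do the same for $Z$. No loss of $Z$ equals $n$, so the only results that change are $Z$'s small losses. If $Z$ is a leader, there are none, and $Z$ stays tied with $\mu(T)$. If $Z$ is a non-leader with at most one small loss, then $Z$ at best catches up with the leaders, one of whom is unharmed. Both cases are impossible.
\end{proof}

\section{Proof of characterization}\label{Proof}

In this section and the next, the domain consists of all tournaments on a fixed set of $k$ candidates.

\begin{theorem}\label{MainAll} For every $k$, a solution satisfies Proximity to Copeland, IID, Win Monotonicity, Win Dominance, and Rare Ties if and only if it is MWSL.\end{theorem}

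The main task is to exclude non-leaders. For this we need only a weak consequence of Proximity to Copeland, which we isolate for reuse in Section~\ref{Derive}:
\begin{itemize}
\item \textbf{Screening}: for all $\ell,a\geq1$ there is an $M$ with the following property. If $A$ is a leader with exactly $\ell$ losses, each of margin at most $a$, if $B\neq A$, and if every edge pointing to neither $A$ nor $B$ has margin at least $M$, then $A$ or $B$ is elected.
\end{itemize}
Under Proximity to Copeland and Rare Ties, $M=a+1$ works. For a third candidate then has only losses larger than $a(T)$, and so is not elected by Lemma~\ref{Deviant}.

The next lemma generalizes a device from the four-candidate proof in \citealt{Holliday2025b}: first enlarge margins by Win Monotonicity, and then change edges by IID.

\begin{lemma}\label{Transfer} Assume $k\geq4$, Screening, IID, Win Monotonicity, and Rare Ties. Suppose $B$ is elected in $T$, $A\neq B$ is a leader with at least one loss, and $B$ beats someone other than $A$. Then one can increase margins, leaving the losses of $A$ and $B$ unchanged, so that $B$ is elected and remains elected under any sequence of resets that avoid $A$ and $B$ and keep $A$ a leader.\end{lemma}
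\begin{proof}
Take $M$ from Screening for the losses of $A$. The edges pointing to neither $A$ nor $B$ are of two kinds: wins of $B$, and edges avoiding $B$. Both kinds occur, the second because $k\geq4$. Choose an edge of each kind, and add to both margins a number exceeding $M$ and all present margins. The margins remain distinct, and $B$ remains elected by Win Monotonicity. Repeat until all edges of both kinds have margin at least $M$. After each subsequent reset, $A$ or $B$ is elected by Screening, and $A$ is excluded by IID.
\end{proof}

\begin{proposition}\label{Core} Assume Screening, IID, Win Monotonicity, Win Dominance, and Rare Ties. Suppose $T$ has no Condorcet winner, and $B$ is a non-leader who has at least two wins or loses to a leader. Then $B$ is not elected.\end{proposition}
\begin{proof}
Suppose $B$ is elected. Let $\sL$ be the set of candidates who beat $B$, and $\sO$ the set of those whom $B$ beats. Let the leaders have $s$ wins and $\ell\geq1$ losses. Then $|\sL|\geq\ell+1\geq2$. Also $\sO\neq\varnothing$, since a Condorcet loser is dominated in wins. So $k\geq4$.

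We modify the tournament while preserving $\sL$, $\sO$, the maximum score $s$, and the election of $B$. By Lemma~\ref{Transfer}, after adjusting margins we may reverse any edge avoiding $B$ and some leader $A$, provided that no score then exceeds $s$, and that $A\in\sL$ or $|\sO|\geq2$. We call $A$ the \textit{witness} for the reversal.

\textit{Step 1: we can arrange that $\sL$ contains a leader.} If it does not, then $|\sO|\geq2$ by hypothesis. Fix a leader $A$ and some $C\in\sL$. While $C$ is not a leader, $C$ has at least two losses, none of them to $B$. Reverse one that is not to $A$, with witness $A$, and repeat.

\textit{Step 2: whenever $A\in\sL$ is a leader, each $C\in\sL\setminus\{A\}$ loses to a member of $\sO$.} Otherwise apply Lemma~\ref{Transfer} and raise all edges from $C$ to $\sO$. Then $B$ is still elected but is dominated in wins by $C$.

\textit{Step 3: we can arrange that all members of $\sL$ are leaders.} If $C\in\sL$ is not a leader, reverse a loss of $C$ to $\sO$, with a leader in $\sL$ as witness. This increases the score of $C$ and affects no other score in $\sL$. Repeat as needed.

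\textit{Step 4: the contradiction.} Now Step 2 applies to every member of $\sL$. Fix $C\in\sL$. We will reduce by one the number of $C$'s losses to $\sO$, ending again with all members of $\sL$ as leaders. Iterating this contradicts Step 2.

Since $C$ has a loss to $\sO$, it has at most $\ell-1$ losses within $\sL$. As $|\sL|\geq \ell+1$, it beats some $D\in\sL$. Since $D$ loses both to $C$ and to a member of $\sO$, we have $\ell\geq2$ and $|\sL|\geq3$.

There is a non-leader $Y\neq B$. Otherwise, counting losses gives $|\sL|=(k-1)(k-2\ell)/2$. As $0<|\sL|<k-1$, this forces $k=2\ell+1$ and $|\sL|=\ell$, which is false.

We next take one win away from $D$, with witness $C$. If $D$ beats a non-leader other than $B$, reverse that edge. If not, then $Y\to D$. So $Y$ beats at most $s-2$ of the $s$ candidates beaten by $D$, and there is an $X\neq B$ with $D\to X\to Y$. This $X$ is a leader by the case assumption, and $X\neq C$ because $C\to D$. Reverse $X\to Y$ and then $D\to X$. In either case, $D$ now has score $s-1$, and the other members of $\sL$ have score $s$.

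Finally, reverse $C\to D$ with a third member of $\sL$ as witness, and then reverse a loss of $C$ to $\sO$ with witness $D$. All members of $\sL$ are leaders again, and $C$ has one fewer loss to $\sO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainAll}]
One direction is Lemma~\ref{Sound}. For the other, suppose $T$ is deviant. By Lemma~\ref{Deviant}, there are at least two leaders, so there is no Condorcet winner, and the elected candidate is a non-leader. That candidate either beats two leaders or loses to a leader, contrary to Proposition~\ref{Core}.
\end{proof}

Applying the theorem to each candidate set separately, and then Lemma~\ref{Sound}, shows that Immunity to Spoilers follows from the other five axioms on any domain of the form ``up to $k$ candidates.''

\begin{remark}\label{WinsOnly}
Theorem~\ref{MainAll} also holds if a tie counts as no win in Proximity to Copeland. MWSL still satisfies the axiom, since in $(\ast)$ we have $n>a(T)$ unless $X=\mu(T)$. Conversely, a unique leader is elected, and Screening holds with $M=a+2$, so Proposition~\ref{Core} shows that the elected candidate $B$ is a leader. Suppose $B\neq A=\mu(T)$. The axiom with $n=a(T)+1$ excludes $B$ unless $A$ and $B$ are the only leaders and $m(A,B)=n$. In that case $k\geq 4$. Apply Lemma~\ref{Transfer}, choose $C\to A$, and reverse losses of $C$ to candidates other than $B$ until $C$ is a third leader. Then $B$ is still elected, but the axiom now excludes $B$.
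\end{remark}

\section{Which axioms are needed}\label{Needed}

\subsection{Odd numbers of candidates}

\begin{theorem}\label{MainOdd} For every odd $k$, a solution satisfies Proximity to Copeland, IID, Win Dominance, and Rare Ties if and only if it is MWSL.\end{theorem}
\begin{proof}
Write $k=2h+1$, and suppose a solution satisfying the axioms has a deviant tournament. We repeatedly use the following consequence of IID:
\begin{quote}
$(\dagger)$ Suppose $T'$ comes from a deviant tournament by resetting an edge that avoids the elected candidate. If $\mu(T')$ is neither that candidate nor an endpoint of the edge, then $T'$ is deviant.
\end{quote}
Let $\Phi$ be the sum of the squares of the scores. Choose a deviant $T$ minimizing $\Phi$ and, subject to that, the number of small edges avoiding $\mu(T)$. Let $A=\mu(T)$, let $Z$ be elected, and let $s$ be the maximum score.

Call a reset \textit{harmless} if it avoids $\mu$ and the elected candidate, and it is either a raise or a reversal after which the candidate gaining a win is still below the maximum score. A harmless reset preserves $\mu$, $a$, and, by $(\dagger)$, deviance. It creates no small edge. So the choice of $T$ has two consequences:
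\begin{enumerate}[label=(\roman*)]
\item every small edge avoiding $A$ has the elected candidate as an endpoint;
\item there is no edge $P\to Q$ avoiding $A$ and the elected candidate such that the score of $P$ exceeds that of $Q$ by two or more.
\end{enumerate}
Indeed, one could raise an edge violating (i), or lower $\Phi$ by reversing an edge violating (ii).

\textit{Step 1: every candidate other than $Z$ has score at least $s-1$.} Suppose $Y\neq Z$ has score at most $s-2$. By Lemma~\ref{Deviant} there is a leader $X\notin\{A,Z\}$, and $Y\to X$ by (ii). So $Y$ beats at most $s-3$ of the $s$ candidates beaten by $X$. Hence there is a $V\notin\{A,Z\}$ with $X\to V\to Y$. By (ii), $V$ has score $s-1$ and $Y$ has score $s-2$.

Reversing $V\to Y$ is harmless and preserves $\Phi$. So the result $T'$ is also a minimizing choice and satisfies (i) and (ii). Its small edges avoiding $A$ are those of $T$. By (i), each of them has as endpoints both $Z$ and the candidate $Z'$ elected in $T'$. By Lemma~\ref{Deviant}, one of them points to $Z$ and one points to $Z'$. Therefore $Z'=Z$. But then $X\to V$ violates (ii) in $T'$.

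\textit{Step 2: counting.} Let $t$ be the score of $Z$ and $\kappa$ the number of leaders. Then $t\geq1$ by Win Dominance, and $\kappa\geq2$. Summing scores gives
\[t+\kappa=h(2h+1)-2h(s-1)=h(2h+3-2s).\]
Thus $s\leq h+1$. Since not all scores are equal, $s$ exceeds the average score $h$. Hence
\[s=h+1,\qquad t+\kappa=h,\qquad t\leq h-2,\qquad h\geq3.\]
This already finishes the proof for $k\leq5$.

Let $\sL$ be the set of candidates who beat $Z$, and $\sO$ the set of those whom $Z$ beats. Call a tournament \textit{balanced} if its edges at $Z$ are those of $T$ and all other candidates have score $h$ or $h+1$. It then has $\kappa$ leaders and the same $\Phi$ as $T$.

In a deviant balanced tournament, $Z$ is elected. For otherwise, among the at least $h+2$ losses of $Z$ there is one to neither $\mu$ nor the elected candidate, and reversing it is harmless and lowers $\Phi$.

\textit{Step 3: there is a deviant balanced tournament in which $\mu\in\sL$ and every small edge has $Z$ as an endpoint.} In any deviant balanced tournament, $\mu$ has $h+1$ wins, while $Z$, the members of $\sO$, and the other leaders number at most $1+t+(\kappa-1)=h$. So $\mu$ beats a non-leader $Y\in\sL$. To \textit{replace} $\mu$ by $Y$, raise all losses of $Y$ except $\mu\to Y$, optionally raise all wins of $Y$ except $Y\to Z$, and then reverse $\mu\to Y$.

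The raises are harmless. The reversal makes $Y$ a leader in place of $\mu$. Each of the other $\kappa-1\geq1$ leaders has $h-1\geq2$ losses, so it has a loss that was not raised, and this is smaller than all losses of $Y$. Thus the new MWSL winner is not an endpoint of the reversed edge. By $(\dagger)$, the result is deviant and balanced.

Perform one replacement including the optional raises. Let $Y$ be the new leader and $g$ the margin of its smallest loss. Every edge at $Y$ that avoids $Z$ now has margin at least $g$. Continue with replacements, without the optional raises, until $\mu=Y$. These leave the losses of $Y$ unchanged and decrease no margin. The process terminates, because each replacement exchanges a leader having a loss below $g$ for one with all losses above $g$. Finally, raise all edges avoiding $Y$ and $Z$. Now $\mu=Y\in\sL$, $a=g$, and all edges avoiding $Z$ have margin at least $g$.

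\textit{Step 4: the contradiction.} Since $|\sL|=2h-t>\kappa$, there is a non-leader $C\in\sL$. Suppose $C$ loses to exactly $r$ members of $\sO$. Then $C$ beats $h-1-(t-r)$ members of $\sL$. At most $\kappa=h-t$ of them are leaders, so at least $r-1$ are not. Reverse $\max(r-1,0)$ wins of $C$ over non-leaders in $\sL$. Then reset every edge between $C$ and $\sO$ to point away from $C$.

All these resets avoid $Y$ and $Z$, and no score ever exceeds $h+1$. Any new leader lies in $\sL$, so has no loss to $Z$, so has only losses above $g$. Hence $\mu=Y$ and $a=g$ throughout, and no candidate other than $Z$ ever has two small losses. By $(\dagger)$ and Lemma~\ref{Deviant}, $Z$ remains elected after each reset. But in the end $C$ dominates $Z$ in wins.
\end{proof}

\subsection{Independence}

\begin{proposition}\label{IndProp} Let $k\geq4$. Each of Proximity to Copeland, IID, Win Dominance, and Rare Ties is independent of the other four axioms of Theorem~\ref{MainAll}. If $k$ is even, so is Win Monotonicity.\end{proposition}
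\begin{proof}
By Theorem~\ref{MainAll}, it suffices in each case to find a solution other than MWSL that satisfies the other four axioms. For Rare Ties, take Copeland's method. For Proximity to Copeland, elect the first leader in a fixed ordering of the candidates.

The remaining solutions agree with MWSL except in certain \textit{exceptional} tournaments. Each of these has at least two leaders, and the solution elects a designated non-leader $B$ all of whose losses are small. Any such solution satisfies Rare Ties. It satisfies Proximity to Copeland by $(\ast)$, since improving all margins of $B$ by $n\geq a(T)$ makes $B$ a Condorcet winner.

Suppose, moreover, that exceptionality is defined by a condition on edge directions that determines $B$, together with the smallness of all of $B$'s losses. Then Win Monotonicity holds. Indeed, increasing margins other than $B$'s losses keeps those losses small, whereas increasing margins other than $\mu(T)$'s losses preserves $a(T)$ and makes no edge small. The next two examples have this form.

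\textit{IID.} Fix directions $B\to X$, $X\to Y$, $X\to Z$, $Y\to Z$, $Y\to B$, $Z\to B$, with these four candidates beating all others. The leaders are $X$ and $Y$. No one covers $B$, since only $B$ beats $X$. So Win Dominance holds.

\textit{Win Dominance.} The condition on directions is that $B$ is a Condorcet loser and the maximum score is $\lceil k/2\rceil$. This is the least possible maximum in the presence of a Condorcet loser, and it is attained by making the other scores as equal as possible. There are then at least two leaders, since $1+(k-1)(\lceil k/2\rceil-1)<\binom{k}{2}$ for $k\geq4$.

To verify IID, let $T$ be exceptional, and let $T'$ differ from $T$ on one edge $e$ avoiding $B$. If $T'$ is exceptional, it elects $B$. If not, we must show that $\mu(T')$ is an endpoint of $e$. This is clear if the maximum score has increased. Otherwise, a candidate $\mu(T')$ outside $e$ would be a leader of $T$ with the same losses. That would give $a(T')\geq a(T)$ and make $T'$ exceptional.

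\textit{Win Monotonicity.} For $k=4$, use the solution $G$ from the proof of Proposition 4.2 of \citealt{Holliday2025b}, which is shown there to satisfy IID, Win Dominance, and Rare Ties. It departs from MWSL only in tournaments with two leaders and $a(T)=10$, where it elects a candidate whose losses are $2$ and $4$. So it satisfies Proximity to Copeland.

For $k=2h+2\geq6$, take the candidates to be $B$ and the residues modulo $2h+1$. Let $i$ beat $i+1,\dots,i+h$, and let $B$ beat exactly $0$ and $h$. The leaders are the $2h-1$ other residues, with score $h+1$. Call $T$ exceptional if it has these directions and \textit{all} edges at $B$ are small. No residue beats both $0$ and $h$, so $B$ is not covered, and Win Dominance holds.

For IID, suppose changing an edge $e$ avoiding $B$ turns an exceptional $T$ into a non-exceptional $T'$. If the direction of $e$ is unchanged, then $a(T')<a(T)$, so $e$ is a loss of $\mu(T')$. Otherwise let $Y$ be the endpoint that gains a win. If $Y\notin\{0,h\}$, then $Y$ is the unique leader of $T'$. If $Y\in\{0,h\}$, then $Y$ is a leader with a loss to $B$ below $a(T)$, while the other leaders of $T'$ are leaders of $T$ with unchanged losses. In each case $\mu(T')$ is an endpoint of $e$.
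\end{proof}

\section{Deriving the count of wins}\label{Derive}

From now on, the domain consists of all tournaments on finite subsets of an infinite set of potential candidates. Edges at newly added candidates receive distinct margins larger than all present ones. On this domain, Immunity to Spoilers can do the work of three other axioms.

\begin{proposition}\label{Three} A solution satisfies Proximity to Copeland, Immunity to Spoilers, and Rare Ties if and only if it is MWSL.\end{proposition}
\begin{proof}
Take a deviant $T$ with as few leaders as possible, and let $B$ be elected. By Lemma~\ref{Deviant}, $B$ is a non-leader and there is a leader $X\neq\mu(T)$. Add a candidate $Y$ who beats only $X$. This removes $X$ from the leaders and preserves $\mu$ and $a$. By Immunity to Spoilers, $B$ or $Y$ is elected, so the new tournament is deviant with fewer leaders, a contradiction. The converse is Lemma~\ref{Sound}.
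\end{proof}

This still assumes that a unique leader is elected. We now drop that assumption in favor of a standard one:
\begin{itemize}
\item \textbf{Neutrality}: renaming the candidates of $T$ renames the members of $F(T)$ accordingly.
\end{itemize}

\subsection{Only Copeland winners can be elected}

\begin{theorem}\label{MainCopeland} If a solution satisfies Neutrality, Immunity to Spoilers, IID, Win Monotonicity, Win Dominance, and Rare Ties, then it elects a Copeland winner in every tournament.\end{theorem}

We assume these axioms throughout this subsection. Our plan is to establish Screening.

\begin{lemma}\label{Basic}
\begin{enumerate}[label=(\alph*)]
\item Adding or deleting a Condorcet loser does not change who is elected.
\item An elected candidate $X$ remains elected under any increases of margins other than $X$'s losses, provided the resulting margins are distinct.
\item A covered candidate is not elected. Hence adding a covered candidate who loses to the elected candidate does not change who is elected.
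\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Immunity to Spoilers and Win Dominance.

For (b), make the increases one at a time, in decreasing order of final margin, so that margins remain distinct. To increase an edge $e$ by $n$, add a Condorcet loser $Y$ whose margins exceed all old and final margins and are more than $n$ apart. Apply Win Monotonicity to $e$ and an edge pointing to $Y$, namely $X\to Y$ if $e$ avoids $X$, and any other one if $e$ is a win of $X$. Then delete $Y$.

For (c), if $C$ covers the elected candidate $X$, use (b) to raise $C$'s wins over the candidates whom $X$ beats. This contradicts Win Dominance. The second claim follows by Immunity to Spoilers.
\end{proof}

For $\ell\geq1$, let $R_\ell$ be the pattern of directions on the residues modulo $2\ell+1$ in which $i$ beats $i+1,\dots,i+\ell$. Rename $0,1,\dots,2\ell$ as $A,D_1,\dots,D_\ell,U_1,\dots,U_\ell$. Then
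\[U_j\to A\to D_i,\qquad D_i\to D_j\text{ and }U_i\to U_j\text{ for }i<j,\qquad D_i\to U_j\iff j\leq i.\]

\begin{lemma}\label{Circle} For all $\ell,a\geq1$, there is an $M>a$ such that $A$ is elected in every weighting of $R_\ell$ in which $A$'s losses are at most $a$ and all other margins are at least $M$.\end{lemma}
\begin{proof}
Take a weighting $w$ with all margins above $a$. By Neutrality and the rotational symmetry of $R_\ell$, we may assume that it elects $A$. Let $M$ exceed all its margins. Suppose a weighting $w'$ as in the statement elects $X\neq A$. Let $w''$ agree with $w$ on $A$'s losses and with $w'$ elsewhere. By Lemma~\ref{Basic}(b), $w''$ elects $A$, by comparison with $w$, and also $X$, by comparison with $w'$. This is a contradiction.
\end{proof}

The next lemma extends this from $R_\ell$ to arbitrary tournaments. The difficulty is that IID covers only one edge at a time, and each change may pass the election to an endpoint of that edge.

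\begin{lemma}\label{Key} Let $\ell,a,M$ be as in Lemma~\ref{Circle}. If $A$ is a leader with exactly $\ell$ losses, each at most $a$, and all other margins are at least $M$, then $A$ is elected.\end{lemma}
\begin{proof}
Call a tournament \textit{admissible} if it meets these hypotheses, except that $A$ need not be a leader. All tournaments below are admissible. Let $\sU$ be the set of the $\ell$ candidates who beat $A$, and $\sW$ the current set of candidates whom $A$ beats. The \textit{type} of $Y\in\sW$ is the set of members of $\sU$ whom $Y$ beats. A candidate of empty type is covered by $A$.

By IID and Immunity to Spoilers, if $A$ is not elected, then $A$ is still not elected after any of the following operations:
\begin{itemize}
\item resetting an edge that avoids $A$ and the elected candidate;
\item adding a candidate who loses to $A$ and to the elected candidate;
\item deleting a member of $\sW$ other than the elected candidate.
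\end{itemize}

\textit{Step 1: standard tournaments.} Call a tournament \textit{standard} if it contains a copy of $R_\ell$ consisting of $A$, $\sU$, and some $D_1,\dots,D_\ell\in\sW$, and every other member of $\sW$ either loses to all the $D_i$ or has empty type. In a standard tournament, $A$ is elected. To see this, start with the copy of $R_\ell$, where $A$ is elected by Lemma~\ref{Circle} and Neutrality. Add the candidates who lose to all the $D_i$, each of whom is covered by $D_\ell$ on arrival. Then add the rest, who are covered by $A$. Lemma~\ref{Basic}(c) applies each time.

\textit{Step 2: if $\sU$ is transitively ordered, and $Z\in\sW$ loses to distinct $Y_1,\dots,Y_\ell\in\sW$, then $Z$ is not elected.} Suppose $Z$ is elected, and list $\sU$ as $U_1\to\dots\to U_\ell$. Add $D_1,\dots,D_\ell$ in turn, where $D_i$ loses to $A$, $Z$, $D_1,\dots,D_{i-1}$, and $U_{i+1},\dots,U_\ell$, and beats everyone else present. Each newcomer loses to the currently elected candidate, who is $Z$ or an earlier newcomer. So $A$ is not elected in the resulting $T$. But $T-Z$ is standard, so Immunity to Spoilers shows that $Z$ is elected.

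For $i=1,\dots,\ell$, we now substitute $Y_i$ for $D_i$ as follows.
\begin{enumerate}[label=(\roman*)]
\item Reverse the wins of $Y_i$ over $\sU$.
\item Reset the edges of $Y_i$ within $\sW\setminus\{Z\}$, so that it loses to $D_1,\dots,D_i$ and beats the rest.
\item Reverse the losses of $Y_i$ to $U_1,\dots,U_i$.
\item Delete $D_i$, and let $Y_i$ take its name.
\end{enumerate}
During (i) and (ii), and after (iv), $T-Z$ is standard. During (iii), $T-Z-Y_i$ is standard and $D_i$ covers $Y_i$ in $T-Z$. So $A$ is always elected in $T-Z$, and $A$ or $Z$ is always elected in $T$. The operations are among those listed above, so $Z$ remains elected. In the end, $Z$ loses to all the $D_i$, so $T$ itself is standard. This contradicts Step 1.

\textit{Step 3: protected candidates.} Call a member of $\sU$ \textit{protected} if it loses to at least $\ell$ members of $\sW$. Call a member of $\sW$ protected if it has empty type or loses to at least $\ell$ members of $\sW$ of empty type. We show that if everyone other than $A$ is protected, then $A$ is elected. Suppose not.

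First we make $\sU$ transitive. Let $Z$ be the currently elected candidate, and compute scores within $\sU$. If $\sU$ is not transitive, some edge $P\to Q$ in $\sU\setminus\{Z\}$ has the score of $P$ at most that of $Q$. For otherwise $\sU\setminus\{Z\}$ is transitively ordered with strictly decreasing scores. If $Z\in\sU$, those who beat $Z$ then form an initial segment of this order, so $\sU$ is transitive in any case. Reversing $P\to Q$ increases the sum of squared scores within $\sU$, and leaves $A$ unelected. So after finitely many such reversals, we have a transitive order $U_1\to\dots\to U_\ell$. Protection is unaffected.

Let $\sE$ be the set of candidates who now have empty type. We will change no further edge within $\sU$ and no edge at a member of $\sE$. Members of $\sE$ are covered. Every other member of $\sW$ loses to at least $\ell$ members of $\sE$, and so will any Condorcet loser that we add; here $|\sE|\geq\ell$ because $\sU$ and $\sW$ are protected. By Step 2, the elected candidate therefore stays in $\sU$ as long as it is not $A$.

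For $i=1,\dots,\ell$, we construct $D_i\in\sW\setminus\sE$ of type $\{U_1,\dots,U_i\}$. Let $U_j$ be currently elected. If $j\leq i$, let $D_i$ be a member of $\sW$ who beats $U_j$ and has not been used yet; one exists by protection. If $j>i$, let $D_i$ be a newly added Condorcet loser. Either way, the edge between $D_i$ and $U_j$ has the desired direction. Correct the other edges between $D_i$ and $\sU$ one at a time. After each correction, the elected member of $\sU$ is unchanged or is an endpoint of the edge just corrected. So it is never an endpoint of an edge that still needs correction, and $A$ stays unelected.

Finally, reset edges within $\sW\setminus\sE$ so that $D_i\to D_j$ for $i<j$ and the $D_i$ beat the rest of $\sW\setminus\sE$. The result is standard, and $A$ is not elected, contrary to Step 1.

\textit{Step 4: the general case.} Suppose $A$ is a leader but $B\neq A$ is elected. Then $B$ has at least $\ell$ losses. Add $\ell$ Condorcet losers, called \textit{spares}, and call everyone now present \textit{old}. Add $\ell$ more Condorcet losers. Then, for each old $X\notin\{A,B\}$, add $\ell$ candidates who on arrival beat only $X$. At each addition, the elected candidate is $B$ or is not old, so $A$ remains unelected. Everyone other than $A$ and $B$ is now protected, and stays so under resets among the old candidates that avoid $A$ and $B$.

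In any tournament reached by such resets, $A$ or $B$ is elected. For if someone else were elected, we could add $\ell$ candidates who on arrival beat only $B$. This would protect everyone other than $A$ while leaving $A$ unelected, contrary to Step 3. Hence $B$ is elected now and, by IID, remains elected under such resets.

We next label old candidates so that the edges at $A$ and $B$ agree with $R_\ell$.
\begin{itemize}
\item Suppose $B\in\sW$ has a type of size $i$. Then $i\geq1$, since $B$ is not covered. List $\sU$ with this type first, and put $D_i=B$. Since $B$ loses to $A$ and to exactly $\ell-i$ members of $\sU$, it loses to at least $i-1$ old members of $\sW$. Choose $D_1,\dots,D_{i-1}$ among these, and $D_{i+1},\dots,D_\ell$ among the spares.
\item Suppose $B\in\sU$ loses to exactly $j-1$ members of $\sU$. List these first, and put $U_j=B$. Then $B$ loses to at least $\ell-j+1$ old members of $\sW$. Choose $D_j,\dots,D_\ell$ among these, and $D_1,\dots,D_{j-1}$ among the spares.
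\end{itemize}
Reset the other edges among the labeled candidates to obtain $R_\ell$. Make each unlabeled old candidate lose to every labeled candidate other than $B$. Such a candidate then has empty type in the first case and loses to all the $D_i$ in the second. A candidate who is not old beats at most one old candidate, so it too has empty type or loses to all the $D_i$. The result is standard but elects $B$, contrary to Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainCopeland}]
Screening holds with the $M$ of Lemma~\ref{Circle}. For suppose its hypotheses hold and some $C\notin\{A,B\}$ is elected. Raise the losses of $B$ to at least $M$. Then $C$ is still elected by Lemma~\ref{Basic}(b), contrary to Lemma~\ref{Key}.

Now suppose a non-leader $B$ is elected in some tournament. Add two Condorcet losers. Then $B$ is still an elected non-leader and has at least two wins. There is no Condorcet winner, since one would cover $B$. This contradicts Proposition~\ref{Core}.
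\end{proof}

\subsection{Proximity to a clear winner}

\citet[Section 5]{Holliday2025b} motivates his proximity axioms by the thought that if no one is a clear winner, one should elect the candidate nearest to being one. We can formalize this without stipulating who the clear winners are. Given a solution $F$ and a weighted tournament $S$, possibly with ties, call $X$ a \textit{clear winner} of $S$ if $F$ elects $X$ in every tournament on the same candidates in which all wins of $S$ are still wins, whatever their margins.
\begin{itemize}
\item \textbf{Proximity to a Clear Winner}: if improving one margin of $A$ by $n\geq 0$ makes $A$ a clear winner, but improving all margins of $B$ by $n$ does not make $B$ a clear winner, then $B$ is not elected.
\end{itemize}
This axiom does not presuppose Copeland's method. For example, the clear winners of Minimax, which elects the candidate whose largest loss is smallest, are the Condorcet winners. For Minimax, the axiom is therefore Holliday's Proximity to Condorcet, which Minimax satisfies.

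\begin{theorem}\label{MainClear} A solution satisfies Neutrality, Immunity to Spoilers, IID, Win Monotonicity, Win Dominance, Rare Ties, and Proximity to a Clear Winner if and only if it is MWSL.\end{theorem}
\begin{proof}
Assume the axioms, and suppose $B\neq\mu(T)$ is elected. By Theorem~\ref{MainCopeland}, $B$ is a leader. Let $n=a(T)+1$. Improving the smallest loss of $\mu(T)$ by $n$ makes $\mu(T)$ the unique leader, and hence a clear winner by Theorem~\ref{MainCopeland}. All losses of $B$ are at least $n$, so improving all of $B$'s margins by $n$ turns none of them into a win. By Lemma~\ref{Key}, some tournament with the same directions as $T$ elects $\mu(T)$. So the improvement does not make $B$ a clear winner, contradicting the last axiom.

Conversely, MWSL is neutral, so by Lemma~\ref{Sound} only the last axiom needs checking. If $T$ has a unique leader, that leader is a clear winner and remains one when their margins improve. Suppose there are several leaders. For given directions, MWSL elects any specified leader under suitable margins. So if improving one margin of $X$ by $n$ makes $X$ a clear winner, it must turn a loss of $X$ into a win and make $X$ the unique leader. As in $(\ast)$, $X$ is a leader of $T$, and now $n>a(T)$. Improving all margins of $\mu(T)$ by $n$ then turns its smallest loss into a win. This makes $\mu(T)$ the unique leader however ties are resolved, and hence a clear winner.
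\end{proof}

\section{Conclusion}\label{Conclusion}

The case that Holliday's axioms make for Most Wins, Smallest Loss does not depend on there being few candidates. Five of the axioms characterize the method for any number, and we have determined for each number from four on which of the five are needed. When candidates may enter and leave, even the priority given to the number of wins follows from principles that do not mention it.

As in Holliday's theorems, we have assumed that head-to-head margins are nonzero and distinct. Characterizing a tie-breaking rule for the remaining elections is a separate problem that we have not addressed. We also make no claim that the axioms of Theorems~\ref{MainCopeland} and~\ref{MainClear} are independent.

\end{document}
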